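\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.80]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\DD}{\mathbb D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\sd}{\mathsf d}
\newcommand{\sa}{\mathsf a}
\newcommand{\sE}{\mathsf E}
\newcommand{\tb}{\tilde b}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ess}{\sigma_{\rm ess}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
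\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}

\title{Pure point spectrum and semiclassical limit of\\
Witten Laplacians on pinned path groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a compact connected semisimple Lie group. Equip the space $P_{e,a}(G)$ of paths from $e$ to $a$ with the pinned Brownian motion measure of variance $\la^{-1}$, and let $\Box_p$ be the Witten Laplacian on $p$-forms on the whole space, divided by $\la$. We prove that
\[
\ess(\Box_p)=1+\bigl(\sigma(\Box_p)\cup\sigma(\Box_{p-1})\bigr)
\]
for every $\la$, $a$ and $p$. Consequently the spectrum is countable and the eigenforms are complete. For simply connected $G$ we find the asymptotic law by which the eigenvalues on functions accumulate at the bottom of the essential spectrum. Its constant is given by the logarithmic gradient of the heat kernel, and its exponent changes when that gradient vanishes, as it does for loops. Finally, if $a$ is not conjugate to $e$, we show that as $\la\to\infty$ the spectrum of $\Box_p$ converges, with multiplicities and at all energies, to that of the harmonic oscillators attached to the geodesics.
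\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mathcal E$ be a Morse function on a closed Riemannian manifold and let $\la>0$. The Witten Laplacian is the Hodge Laplacian of the measure $e^{-\la\mathcal E}dx$. Its spectral theory rests on two facts. For each $\la$ the spectrum is discrete, so the eigenforms are complete. As $\la\to\infty$, the spectrum divided by $\la$ converges to that of the harmonic oscillators attached to the critical points (\cite{Wi}, \cite{Si}).

We ask what remains of these facts in infinite dimensions. On a Wiener space, the Hodge Laplacian on $p$-forms has the eigenvalues $p,p+1,\dots$, and every nonzero one has infinite multiplicity (\cite{Sh}). The resolvent is not compact, and a change of the geometry might spread these eigenvalues into continuous spectrum. See \cite{Hi} for weighted Wiener measures.

The basic curved example is the pinned path space $P_{e,a}(G)$ over a compact Lie group. Its pinned Brownian motion measure is formally $e^{-\la\mathcal E}d\gamma$, where $\mathcal E$ is the energy. Work on this example has mostly concerned the bottom of the spectrum. Gross proved a logarithmic Sobolev inequality with a potential term \cite{G91} and the uniqueness of the ground state \cite{G93}. Gong, R\"ockner and Wu \cite{GRW} obtained a spectral gap after adding a potential. Harmonic forms were studied by Kusuoka \cite{Ku} and Aida \cite{A11}. Over other compact manifolds even the spectral gap can fail (\cite{Eb}).

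The closest earlier work is Aida's paper \cite{A25}. It treats functions on a domain of $P_{e,a}(G)$ containing finitely many geodesics, with the Dirichlet boundary condition. It determines the limit of the spectrum as $\la\to\infty$ outside a neighborhood of the essential spectrum of the oscillators. The whole space, differential forms, and the behavior near the essential spectrum are left open there.

In this paper we work on the whole space and prove three theorems.
\begin{itemize}
\item[(i)] For every $\la$ and in every degree, the essential spectrum is given by the formula in the abstract. The spectrum is therefore generated from the discrete eigenvalues by integer shifts, and it is pure point (Theorem \ref{main1}).
\item[(ii)] For every $\la$, infinitely many eigenvalues on functions lie below the essential spectrum, and we compute the asymptotics of their counting function (Theorem \ref{main2}).
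\item[(iii)] The harmonic approximation holds in every degree, with no energies excluded (Theorem \ref{main3}).
\end{itemize}
We know of no earlier determination of the spectral type of these operators for a nonabelian group.

The proofs use three tools. The first is a Hardy type inequality, which shows that the unbounded part of the curvature is negligible compared with the Dirichlet form. It comes from the noncommutativity of $G$, in the same way as the usual lower bound for magnetic Schr\"odinger operators. The second is a commutation relation: differentiation or contraction in a direction of high frequency lowers the energy by almost exactly $1$. This idea is borrowed from the HVZ theorems of quantum field theory (\cite{DG}, \cite{Mo}). The third is a compactness criterion. It combines Gross's tubular neighborhood argument \cite{G91} with the idea of Da Prato, Malliavin and Nualart \cite{DMN}.

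Section 2 contains the definitions, the main theorems and the known results that we use. The Hardy type inequality is proved in Section 3. In Section 4 we derive a Weitzenb\"ock formula and identify the domain of $\Box_p$. Sections 5 and 6 contain the compactness criterion and the commutation relation. The main theorems are proved in Section 7.

\section{Preliminaries and statement of main results}

\subsection{Witten Laplacians acting on forms on pinned path groups}

Let $G$ be a compact connected semisimple Lie group of dimension $d$, realized by unitary matrices, and let $a\in G$. Fix an $\Ad$-invariant inner product on its Lie algebra $\g$ and an orthonormal basis $\{\tau_i\}$. Gradients on $G$ are identified with elements of $\g$ by right translation. Put $\rho(x)=p(\la^{-1},e,x)$, where $p(t,x,y)$ is the kernel of $e^{t\Delta/2}$. The operators below do not change if the inner product is multiplied, and $\la$ divided, by the same constant. We therefore assume $\la\ge1$, and write $\hbar=\la^{-1/2}$.

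Let $(W,\mu)$ be the Wiener space of a standard Brownian motion $w$ in $\g$. We identify the Cameron--Martin space with $H=L^2([0,1],\g)$ through $(Jk)_t=\int_0^tk_s\,ds$, and write $w(k)$ for the Wiener integral. We regard $\g$ as the space of constant functions in $H$, and let $P_0$ be the projection onto $H_0=\g^\perp$. Fix an orthonormal basis $\{e_j\}$ of $H$. The Malliavin derivative is $D$, its adjoint is $\delta$, and $\DD^\infty(\cX)$ is the space of smooth functionals with values in a separable Hilbert space $\cX$.

As in \cite{A25}, we realize $P_{e,a}(G)$ as a submanifold of $W$. Set
\[
d\gamma_t=\hbar\,\gamma_t\circ dw_t,\quad\gamma_0=e,\qquad
\nu=\nu_{\la,a}=\rho(a)^{-1}\delta_a(\gamma_1)\,\mu .
\]
The map $w\mapsto\gamma$ identifies $(W,\nu)$ with $P_{e,a}(G)$ and its pinned Brownian motion measure. Let $\cS(\cX)$ be the space of $\nu$-classes of quasi-continuous versions of elements of $\DD^\infty(\cX)$. We write $\ip{\cdot,\cdot}$ and $|\cdot|$ for pointwise inner products and Hilbert(--Schmidt) norms, and $(\cdot,\cdot)$ and $\|\cdot\|$ for those of $L^2(\nu)$.

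Define
\[
(Uk)_s=\Ad(\gamma_s)k_s,\qquad q_i=U^{-1}\tau_i,\qquad P=1-\sum_iq_i\otimes q_i .
\]
The $q_i$ are orthonormal and $PH$ is the tangent space. The map $JU$ sends $PH$ isometrically onto the space $H^1_0$ of finite energy paths in $\g$ that vanish at both ends. For $F\in\cS(\cX)$ and $\Psi\in\cS(H\otimes\cX)$ put
\[
\nabla F=(P\otimes1)DF,\qquad\nabla^*\Psi=\delta\bigl((P\otimes1)\Psi\bigr),\qquad A=\nabla^*\nabla .
\]
Then $(\nabla F,\Psi)=(F,\nabla^*\Psi)$. We write $\nabla_k=D_{Pk}$ and $\nabla_j=\nabla_{e_j}$. These operators act componentwise in $\cX$. On real functions, $A$ is the operator $-\la^{-1}L_{\la,P_{e,a}(G)}$ of \cite{A25}.

Let $\Lambda^p$ be the $p$-th exterior power of $H$, normed so that the products of distinct $e_j$ are orthonormal. Let $\iota(k)$ be contraction with $k$. For $\om\in\Lambda^p$ and an operator $B$ on $H$, put
\[
\iota\om=\sum_je_j\otimes\iota(e_j)\om,\qquad\hat B\om=\sum_jBe_j\wedge\iota(e_j)\om,\qquad\Pi=\Lambda^pP .
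\]
The smooth $p$-forms are the elements of $\Omega^p=\Pi\,\cS(\Lambda^p)$, whose completion is $L^2\Omega^p$. The exterior derivative and the Witten Laplacian are
\[
\sd\om=\Pi\sum_je_j\wedge\nabla_j\om,\qquad\Box_p=\sd\sd^*+\sd^*\sd .
\]
Up to the factor $\la^{-1}$, this is the Hodge--Kodaira operator of \cite{KS}, \cite{A11}, and $\Box_0=A$. It is essentially self-adjoint on $\Omega^p$ (see \cite{A11}, or Proposition \ref{domain}). We denote the closure by the same symbol and set $\sigma(\Box_{-1})=\emptyset$.

\subsection{Hessian of the energy and main theorems}

\begin{thm}\label{main1}
For every $\la$, $a$ and $p\ge0$,
\begin{equation}\label{hvz}
\ess(\Box_p)=1+\bigl(\sigma(\Box_p)\cup\sigma(\Box_{p-1})\bigr).
\end{equation}
Consequently
\[
\sigma(\Box_p)=\bigcup_{q=0}^p\ \bigcup_{n\ge p-q}\bigl(n+\sigma_{\rm disc}(\Box_q)\bigr),
\]
where $n$ runs over integers. This set is countable, and $L^2\Omega^p$ has an orthonormal basis of eigenforms of $\Box_p$.
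\end{thm}

By \eqref{hvz}, $0$ is isolated in $\sigma(A)$ and $1$ is the bottom of $\ess(A)$. Fix $\ep_0>0$ smaller than every positive point of $\sigma(A)$. Then $1$ is the only point of $\ess(A)$ in $[1-\ep_0,1+\ep_0]$. Let $\mathcal N_\pm(\ep)$ be the number of eigenvalues $E$ of $A$ with $\ep<\pm(E-1)\le\ep_0$. Eigenvalues are always counted with multiplicity. Put
\[
\xi_\la=-\la^{-1}\grad\log\rho\,(a),\qquad b_t=\int_0^t\Ad(\gamma_s)\,dw_s,\qquad\beta=\hbar b_1 .
\]

\begin{thm}\label{main2}
Let $G$ be simply connected and fix $\la$ and $a$.
\begin{enumerate}
\item[$(1)$] If $\xi_\la\ne0$, then
\[
\lim_{\ep\downarrow0}\ep\,\mathcal N_+(\ep)=\lim_{\ep\downarrow0}\ep\,\mathcal N_-(\ep)=\frac1{2\pi}\tr|\ad\xi_\la| .
\]
\item[$(2)$] If $\xi_\la=0$, in particular if $a=e$, then $A$ has only finitely many eigenvalues in $[1,1+\ep_0]$, and
\[
\lim_{\ep\downarrow0}\sqrt\ep\,\mathcal N_-(\ep)=\frac1\pi\int_0^1\tr\sqrt{\mathsf M(s)}\,ds>0 .
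\]
Here $\mathsf M(s)$ is the symmetric operator on $\g$ defined by
\[
\ip{\mathsf M(s)x,x}=\la^{-1}|\ad x|^2+\bigl\|A^{-1/2}[\Ad(\gamma_s^{-1})\beta,x]\bigr\|^2 ,
\]
where the function to which $A^{-1/2}$ is applied has mean zero.
\end{enumerate}
\end{thm}

For $\xi\in\g$ define $T_\xi k=P_0[Jk,\xi]$ on $H_0$. Fourier series show that the eigenvalues of this symmetric operator are
\begin{equation}\label{eigT}
\theta/(2\pi m),\qquad m\in\mathbb Z\setminus\{0\},\quad\sqrt{-1}\,\theta\ \text{ an eigenvalue of }\ad\xi .
\end{equation}
Let $\Xi=\{\xi\in\g\mid e^\xi=a\}$. For $\xi\in\Xi$, the Hessian of the energy at the geodesic $e^{t\xi}$ is $1+T_\xi$ (\cite[Section 2.2]{A25}). Denote its eigenvalues by $\zeta_j(\xi)$. Let $\Box_p^\infty$ be a diagonal operator with the eigenvalues
\begin{equation}\label{model}
\sum_j\Bigl(n_j|\zeta_j(\xi)|+\max\{-\zeta_j(\xi),0\}\Bigr)+\sum_{j\in I}\zeta_j(\xi).
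\end{equation}
Here $\xi$ runs over $\Xi$, $(n_j)$ over finitely supported sequences of nonnegative integers, and $I$ over sets of $p$ indices.

\begin{thm}\label{main3}
Suppose that $a$ is not conjugate to $e$ along any geodesic. Let $p\ge0$ and let $\mathcal I$ be a bounded open interval whose end points are not in the countable set $\sigma(\Box_p^\infty)$. Then for all sufficiently large $\la$,
\[
\operatorname{rank}1_{\mathcal I}(\Box_p)=\operatorname{rank}1_{\mathcal I}(\Box_p^\infty),
\]
whether this number is finite or infinite.
\end{thm}

\begin{rem}
(1) As a by-product of Theorem \ref{main1}, the spaces of harmonic forms are finite dimensional, and the Poincar\'e inequality holds if $G$ is simply connected. By Theorem \ref{main2}, the gap is always strictly smaller than the Gaussian value $1$.

(2) By \eqref{eigT}, Theorem \ref{main2} (1) says that the eigenvalues accumulate at $1$ as those of $1+T_{\xi_\la}$ do. The harmonic approximation thus describes the threshold at every finite $\la$, once the minimal geodesic is replaced by $\xi_\la$.

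(3) The number \eqref{model} vanishes exactly when all $n_j$ are zero and $I$ is the set of negative directions. Hence the number of small eigenvalues of $\Box_p$ equals the number of geodesics of index $p$, as in \cite{Wi}.

(4) We do not obtain counting laws at the other points of the essential spectrum, nor the semiclassical limit for conjugate end points.
\end{rem}

\subsection{Preliminaries from Malliavin calculus}

We use the following known results.
\begin{itemize}
\item[(F1)] (\cite{Su}, \cite{IW}) The map $\DD^\infty(\cX)\to L^r(\nu;\cX)$ is continuous for every $r<\infty$. Identities and inequalities between smooth functionals that hold $\mu$-a.e.\ also hold $\nu$-a.e.
\item[(F2)] (\cite{A93}, \cite{A95}; see \cite[Section 2.3]{A25}) $A$ is essentially self-adjoint on the smooth cylindrical functions of $\gamma$.
\item[(F3)] (\cite{G93}) If $G$ is simply connected and $a=e$, then $\ker A$ consists of the constants.
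\item[(F4)] (\cite{Wa}, \cite{IW}) Let $\mu_0$ be the law of $w$ given $w_1=0$. As $\hbar\to0$ we have $\hbar^d\rho(e)\to(2\pi)^{-d/2}$, and $\int u_\hbar\,d\nu_{\la,e}\to\int u\,d\mu_0$ whenever $u_\hbar\to u$ in $\DD^\infty$.
\end{itemize}
Statement (F3) extends to all $a$; see Remark \ref{irr}.

Up to the end of Section 6, constants $C$ and null sequences $\ep_N$ are \emph{independent of $\la$}. They may depend on $p$ and change from line to line. We fix a smooth function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and $0$ outside $[-2,2]$. Put
\begin{gather*}
\|F\|_{(1)}=\|(1+A)^{1/2}F\|,\qquad\|F\|_{(2)}=\|(1+A)F\|,\\
\tb_t=b_t-tb_1,\qquad\kappa=U^{-1}b_1=\sum_ib_1^iq_i,\qquad V=\bigl(1+|\beta|^2+|\tb|_H^2\bigr)^{1/2}.
\end{gather*}
For $k\in H$ and $h=JUk$, differentiating the equation for $\gamma$ gives
\begin{equation}\label{der}
D_k\gamma_t=\hbar h_t\gamma_t,\qquad D_kq_i=\hbar U^{-1}[\tau_i,h],\qquad D_kb_t=h_t+\hbar\int_0^t[h_s,db_s].
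\end{equation}
In particular $D_{q_i}q_i=0$. Since $q_i$ is adapted, $\delta q_i=b_1^i$. Hence, for $X\in\cS(H)$ and constant $k\in H$,
\begin{equation}\label{div}
\nabla^*X=\delta X-\ip{\kappa,X}+\sum_iD_{q_i}\ip{q_i,X},\qquad\nabla_k^*=-\nabla_k+w(k)-\ip{\kappa,k}.
\end{equation}
For $h\in H^1_0$ let $\partial_h=\nabla_{U^{-1}\dot h}$ and $b(h)=\int_0^1\ip{\dot h,db}$. Then $\partial_h^*=-\partial_h+b(h)$.

\begin{lem}\label{basic}
The operators $S_i=P(Dq_i)P$ are symmetric, and
\begin{gather}
\nabla_kP=-\sum_i(S_ik\otimes q_i+q_i\otimes S_ik),\label{dP}\\
|Dq_i|+|S_i|\le C\hbar,\qquad|\nabla S_i|\le C\hbar^2,\qquad|\nabla b_1|+|\nabla V|+|Aq_i|\le CV.\notag
\end{gather}
\end{lem}

\begin{proof}
Let $k,l$ be tangent, $h=JUk$ and $g=JUl$. Then $\ip{S_ik,l}=\hbar\int_0^1\ip{\tau_i,[h,\dot g]}ds$, which is symmetric by integration by parts. Formula \eqref{dP} holds because $\ip{\nabla q_i,q_j}$ is skew in $i,j$. By \eqref{der}, the kernels of $Dq_i$ and $D^2q_i$ are bounded by $C\hbar$ and $C\hbar^2$. Next,
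\begin{equation}\label{db}
\partial_hb_t=h_t+[h_t,\hbar b_t]-\int_0^t[\dot h_s,\hbar b_s]\,ds,\qquad\hbar b_s=\hbar\tb_s+s\beta .
\end{equation}
This gives $|\nabla b_1|+|\nabla\tb|\le CV$, and so $|\nabla V|\le CV$. Finally, for $f\in C^\infty(G)$,
\[
A\bigl(f(\gamma_s)\bigr)=\hbar\ip{\tb_s,\grad f(\gamma_s)}-\hbar^2s(1-s)\Delta f(\gamma_s).
\]
Applied to $q_i(s)=\Ad(\gamma_s^{-1})\tau_i$, this bounds $Aq_i$.
\end{proof}

\begin{lem}\label{weak}
Fix $\la$. Let $k_n\to0$ weakly in $H$ and let $l_n$ be bounded in $H$. If $X\in\cS(H\otimes\cX)$, then $\ip{X,k_n}\to0$ in every $L^r(\nu)$. If $F\in\cS(\mathbb R)$, then
\[
\int Fw(k_n)\,d\nu\to0,\qquad\int Fw(k_n)w(l_n)\,d\nu-\ip{k_n,l_n}\int F\,d\nu\to0 .
\]
\end{lem}

\begin{proof}
The first claim is dominated convergence. By \eqref{div}, $\int F'w(k)\,d\nu=\int(\nabla_kF'+\ip{\kappa,k}F')\,d\nu$ for smooth $F'$. Take $F'=F$ and $F'=Fw(l_n)$. Note that $\nabla_kw(l)=\ip{Pk,l}$, and that $w(l_n)$ is bounded in every $L^r(\nu)$ by (F1).
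\end{proof}

\section{A Hardy type inequality}

This section is where the semisimplicity of $G$ enters. The inequalities are proved for smooth $F$ and extend by closure. They pass to $\cX$-valued $F$ by summing over components.

\begin{pro}\label{hardy}
We have
\begin{equation}\label{modb}
\|(\tb_t-\tb_s)F\|\le C|t-s|^{1/2}\|F\|_{(1)},
\end{equation}
and for every $\ep>0$,
\begin{equation}\label{H}
\int V|F|^2d\nu\le\ep\|\nabla F\|^2+C_\ep\|F\|^2 .
\end{equation}
\end{pro}

\begin{proof}
For $h\in H_0^1$, integration by parts and \eqref{der} give
\begin{equation}\label{ccr}
\|\partial_h^*F\|^2=\|\partial_hF\|^2+\int F^2\Bigl(|\dot h|^2+\hbar\int_0^1\ip{[\dot h,h],db}\Bigr)d\nu .
\end{equation}
If $h$ is a scalar function times $\tau_i$, the bracket vanishes. Since $b(h)=\partial_h+\partial_h^*$, we get $\|b(h)F\|\le C|\dot h|\,\|F\|_{(1)}$ for such $h$. The choice $\dot h=(1_{[s,t]}-(t-s))\tau_i$ proves \eqref{modb}. In particular $\|\,|\tb|F\|\le C\|F\|_{(1)}$.

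Now let $u,v\in\g$ be orthonormal, and define $h_m,g_m\in H^1_0$ for $m\ge1$ by
\[
\dot h_m=u\cos2\pi mt+v\sin2\pi mt,\qquad\dot g_m=\frac{\cos2\pi mt}{2\pi m}[u,v].
\]
The $h_m$ are orthonormal, and $[\dot h_m,h_m]=\dot g_m-[u,v]/(2\pi m)$. The left side of \eqref{ccr} is nonnegative. Summing over $m\le n$ and writing $g=\sum_{m\le n}g_m$, we obtain
\[
\Bigl(\sum_{m=1}^n\frac1{2\pi m}\Bigr)\int\ip{[u,v],\beta}F^2d\nu\le\|\nabla F\|^2+n\|F\|^2+\hbar\int b(g)F^2d\nu .
\]
The last integral equals $2(F,\partial_gF)$, and $|\dot g|$ is bounded uniformly in $n$. The harmonic series diverges, $u$ and $v$ may be interchanged, and the brackets $[u,v]$ span $\g$. Therefore
\[
\Bigl|\int\beta^iF^2d\nu\Bigr|\le\ep\|\nabla F\|^2+C_\ep\|F\|^2
\]
for every $\ep>0$ and every $i$.

The function $\vartheta=\beta^i/V$ and its gradient are bounded, by Lemma \ref{basic}. Apply the last inequality to $(1+\vartheta)F$ and $(1-\vartheta)F$ and subtract. This gives a bound of the same type for $\int(\beta^i)^2V^{-1}F^2d\nu$. Now \eqref{H} follows from $V\le1+|\tb|+|\beta|^2/V$ and $\int|\tb|F^2d\nu\le C\|F\|_{(1)}\|F\|$.
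\end{proof}

\begin{cor}\label{opbound}
For every $\ep>0$ we have $\|VF\|\le\ep\|AF\|+C_\ep\|F\|$. Moreover $\|1_{\{V>M\}}VF\|\le\ep_M\|F\|_{(2)}$, where $\ep_M\to0$ as $M\to\infty$.
\end{cor}

\begin{proof}
Since $|\nabla V^{1/2}|\le CV^{1/2}$,
\[
\|\nabla(V^{1/2}F)\|^2=(AF,VF)+\|\,|\nabla V^{1/2}|F\|^2\le\|VF\|\bigl(\|AF\|+C\|F\|\bigr).
\]
Applying \eqref{H} to $V^{1/2}F$ gives the first claim. It follows that $\|V^{1/2}F\|_{(1)}\le C\|F\|_{(2)}$. The gradient of $\chi(V/M)$ is bounded uniformly in $M$. So \eqref{H}, applied to $(1-\chi(V/M))V^{1/2}F$, yields $\|1_{\{V>2M\}}VF\|^2\le C(\ep+C_\ep/M)\|F\|_{(2)}^2$.
\end{proof}

\section{Weitzenb\"ock formula and the domain of the Laplacian}

Weitzenb\"ock formulas on submanifolds of a Wiener space are known in general (\cite{KS}). We derive the explicit form that we need.

\begin{lem}\label{weitz}
On $\Omega^p$,
\[
\Box_p=\Pi A+\cR,\qquad\cR=p-\sum_i\Bigl(b_1^i\hat S_i+\widehat{S_i^2}+(\hat S_i)^2\Bigr).
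\]
The operator $\cR$ is symmetric, commutes with $\Pi$, and has operator norm at most $CV$.
\end{lem}

\begin{proof}
By \eqref{div} and \eqref{dP},
\[
[\nabla_k,\nabla_l^*]=\ip{Pk,l}-\ip{\nabla_k\kappa,l}+\sum_i\bigl(\ip{q_i,l}\nabla_{S_ik}-\ip{q_i,k}\nabla_{S_il}\bigr).
\]
Hence, for $X,Y\in\cS(H)$ with finitely many nonzero components,
\begin{align*}
(\nabla^*X,\nabla^*Y)=\int\Bigl\{&\sum_{j,l}\nabla_jX^l\,\nabla_lY^j+\ip{PX,Y}-\ip{\nabla_Y\kappa,X}\\
&+\sum_i\bigl(\ip{q_i,\nabla_{S_iY}X}-\ip{q_i,Y}\tr(S_i\nabla X)\bigr)\Bigr\}d\nu .
\end{align*}
Every term is continuous on $\DD^\infty(H)$, so the identity holds for all smooth $X,Y$. If $X$ is tangent, then $\ip{q_i,\nabla_kX}=-\ip{S_ik,X}$. For tangent $X$ and $Y$ we thus get
\begin{equation}\label{boch}
(\nabla^*X,\nabla^*Y)=\int\Bigl\{\sum_{j,l}\nabla_jX^l\,\nabla_lY^j+\ip{X,Y}-\sum_i\ip{(b_1^iS_i+S_i^2)X,Y}\Bigr\}d\nu .
\end{equation}

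Let $\bar\sd=\sum_je_j\wedge\nabla_j$ on $\cS(\Lambda^p)$. Its adjoint is $\nabla^*\iota$. Since $S_i$ is symmetric, $\Pi\bar\sd q_i=0$, and so $\Pi\bar\sd(q_i\wedge\eta)=0$ for every smooth $\eta$. By duality, $\nabla^*\iota$ maps forms to forms. Thus $\sd^*=\nabla^*\iota$ on $\Omega^p$.

Let $\om,\eta\in\Omega^p$. Differentiating $\iota(q_i)\om=0$ gives $\iota(q_i)\bar\sd\om=\hat S_i\om$, which is again a form. Hence $\bar\sd\om=\sd\om+\sum_iq_i\wedge\hat S_i\om$, and
\[
(\sd\om,\sd\eta)+\sum_i(\hat S_i\om,\hat S_i\eta)=(\bar\sd\om,\bar\sd\eta)=(\nabla\om,\nabla\eta)-\sum_{j,l}\bigl(\nabla_j\iota(e_l)\om,\nabla_l\iota(e_j)\eta\bigr).
\]
Add \eqref{boch} for $X=\iota\om$ and $Y=\iota\eta$, summed over the components in $\Lambda^{p-1}$. The double sums cancel, and the formula follows. The bound on $\cR$ comes from Lemma \ref{basic}.
\end{proof}

For tangent $k,l$ we have $\ip{\nabla_k\nabla F,l}=D^2F(k,l)-\sum_iD_{q_i}F\ip{S_ik,l}$. This is symmetric, so $\sd\nabla F=0$ and
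\begin{equation}\label{comm}
\nabla AF=\Box_1\nabla F=PA\nabla F+\nabla F-K\nabla F,\qquad K=\sum_i(b_1^iS_i+2S_i^2).
\end{equation}

\begin{pro}\label{domain}
The operator $\Box_p$ is essentially self-adjoint on $\Omega^p$. Its graph norm is equivalent to $\|\cdot\|_{(2)}$, uniformly in $\la$. Moreover
\begin{equation}\label{sob}
\|\nabla F\|_{(1)}\le C\|F\|_{(2)},\qquad\|\nabla^*\Psi\|\le C\|\Psi\|_{(1)} .
\end{equation}
\end{pro}

\begin{proof}
The projection $\Pi$ is the product of the operators $1-q_i\wedge\iota(q_i)$. So the product rule and Lemma \ref{basic} give $|[A,\Pi]F|\le C(|\nabla F|+V|F|)$. On $\cS(\Lambda^p)$ consider the symmetric operator
\[
\Pi A\Pi+(1-\Pi)A(1-\Pi)+\cR\Pi=A+(2\Pi-1)[A,\Pi]+\cR\Pi .
\]
By Corollary \ref{opbound}, it is a perturbation of $A$ with relative bound $0$. By (F2) and the Kato--Rellich theorem, it is essentially self-adjoint with an equivalent graph norm. It commutes with $\Pi$ and equals $\Box_p$ on $\Omega^p$. This proves the first two claims.

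By \eqref{comm} and \eqref{H},
\[
\|AF\|^2=(\Box_1\nabla F,\nabla F)\ge\tfrac12\|\nabla\nabla F\|^2-C\|\nabla F\|^2 .
\]
The second bound in \eqref{sob} follows from \eqref{boch} with $X=Y=P\Psi$, and \eqref{H}. Both bounds extend to vector valued functions by summation.
\end{proof}

\section{Tightness and a compactness criterion}

For a path $f$ put
\[
|f|_{1/4}^2=\int_0^1|f_t|^2dt+\iint\frac{|f_t-f_s|^2}{|t-s|^{3/2}}\,ds\,dt .
\]
Bounded sets for this norm are relatively compact in $L^2$. The matrix valued process
\[
r_t=\hbar^{-1}\Bigl(\gamma_t-e-\int_0^t\beta\gamma_s\,ds\Bigr)
\]
measures how far $\gamma$ is from solving the geodesic equation. Write $|r|_*=|r_1|+|r|_{1/4}$.

\begin{lem}\label{geod}
$\|\,|r|_*F\|+\|\,|\tb|_{1/4}F\|\le C\|F\|_{(1)}$.
\end{lem}

\begin{proof}
The bound for $\tb$ follows by integrating the square of \eqref{modb}. Let $f$ be the real or imaginary part of a matrix entry. Consider the adapted field $X=U^{-1}(1_{[s,t]}\grad f(\gamma_\cdot))$. Then $|X|+|DX|\le C|t-s|^{1/2}$, and $\ip{\kappa,X}=\hbar^{-1}\int_s^tf(\beta\gamma_u)\,du$. By It\^o's formula and \eqref{div},
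\[
\nabla^*X=f(r_t-r_s)+O(\hbar|t-s|).
\]
Since $F\nabla^*X=\nabla^*(FX)+\nabla_XF$, \eqref{sob} gives $\|(r_t-r_s)F\|\le C|t-s|^{1/2}\|F\|_{(1)}$. As $r_0=0$, the claim follows by integration.
\end{proof}

Let $\pi_N$ be the projection onto the closed span of $\{e_j\}_{j>N}$, acting on the first factor of $H\otimes\cX$. We call an $H\otimes\cX$-valued function $\Gamma$ \emph{tame} if $|\Gamma|\le CV$ and $\Gamma$ is given by a continuous function of
\[
(\hbar,\beta,\gamma,\tb)\in[0,1]\times\g\times L^2([0,1],G)\times H .
\]
By \eqref{der} and \eqref{db}, the following functions are tame:
\[
q_i,\quad Vq_i,\quad\nabla q_i,\quad S_i,\quad\nabla S_i,\quad b_1^iS_i,\quad\nabla(b_1^iS_i),\quad K,\quad\nabla b_1,\quad\hbar^{-1}\nabla\gamma .
\]

\begin{lem}\label{tame}
If $\Gamma$ is tame, then $\|\,|\pi_N\Gamma|F\|\le\ep_N\|F\|_{(2)}$. If $\Gamma$ is also bounded, then $\|\,|\pi_N\Gamma|F\|\le\ep_N\|F\|_{(1)}$.
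\end{lem}

\begin{proof}
The contribution of $\{V>M\}$ is small for large $M$. This follows from Corollary \ref{opbound} in the first case and from \eqref{H} in the second. On $\{V\le M\}$ we have $|\gamma|_{1/4}\le C(M+|r|_*)$. By Lemma \ref{geod}, the part of this set where $|\gamma|_{1/4}+|\tb|_{1/4}>M'$ contributes at most $(C_M/M')\|F\|_{(1)}$. On the remaining set the values of $\Gamma$ lie in a compact set independent of $\la$, on which $\pi_N\to0$ uniformly.
\end{proof}

We now consider sequences $\Psi_n\in L^2(\nu_{\la_n,a};H\otimes\cX)$, where $\la_n$ may vary. Such a sequence is called \emph{tight} if it is bounded and $\lim_N\limsup_n\|\pi_N\Psi_n\|=0$. This property does not depend on the basis $\{e_j\}$.

\begin{pro}\label{compact}
Let $\om_n$ be $\Lambda^p$-valued functions in the form domain of $A$ such that $\nabla\om_n$ and $\iota\om_n$ are tight. Assume one of the following.
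\begin{itemize}
\item[{\rm(a)}] $\la_n$ is constant, $\|\om_n\|_{(2)}$ is bounded, and $\om_n\to0$ weakly.
\item[{\rm(b)}] $a=e$, $\la_n\to\infty$, and $\|\om_n\|$ is bounded. The functions $\om_n$ and $\nabla\om_n$ vanish outside $\{|b_1|\le M\}$ for a fixed $M$. Moreover $(\om_n,u_n)\to0$ whenever $u_n$ converges in $\DD^\infty(\Lambda^p)$.
\end{itemize}
Then $\|\om_n\|\to0$.
\end{pro}

\begin{proof}
The part of $\om$ orthogonal to $\Lambda^p(\operatorname{span}\{e_1,\dots,e_N\})$ has norm at most $|\pi_N\iota\om|$. So it suffices to treat one real component $F_n$.

In case (a), by \eqref{H}, it is enough to prove the claim for $\chi(|b_1|/M)F_n$ with arbitrary $M$. The gradients of these functions are tight by Lemma \ref{tame}, because $\nabla b_1$ is tame. In both cases we denote by $F_n'$ the resulting function, which is supported where $b_1$ is bounded.

We transfer $F'_n$ to the Wiener space. Let $B\subset\g$ be a small ball around $0$ on which $\exp$ is a diffeomorphism, with Jacobian $j$. A path with end point in $e^{\hbar B}a$ can be written uniquely as $\gamma_t=e^{\hbar tv}\varsigma_t$ with $v\in B$ and $\varsigma\in P_{e,a}(G)$. Apply the Cameron--Martin theorem to the $\mu$-Brownian motion $b$ and condition on the end point (cf.\ \cite{MM}, \cite{G91}). This shows that on this event the law of $(v,\varsigma)$ under $\mu$ is
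\begin{equation}\label{law}
\hbar^d\rho(a)\,j(\hbar v)\,e^{-\ip{v,b_1(\varsigma)}-|v|^2/2}\,dv\,\nu(d\varsigma).
\end{equation}
Fix $0\ne\theta\in C_c^\infty(B)$ and put $\cT F=\theta(v)F(\varsigma)$. Where $b_1$ is bounded, the density in \eqref{law} is bounded above and below, uniformly in $n$; in case (b) this uses (F4). Thus $\|\cT F_n'\|_{L^2(\mu)}$ is comparable to $\|F'_n\|$.

Let $k\in H$ and $h=JU_\gamma k$. Then $D_kv=L_{\hbar v}h_1$ for a matrix $L_x$ that is smooth in $x$. A direct computation gives $D_k\varsigma_t=\hbar g_t\varsigma_t$, where $g\in H^1_0$ and
\[
U_\varsigma^{-1}\dot g=k-U_\varsigma^{-1}\Ad(e^{-\hbar tv})\bigl(\hbar[v,h]+L_{\hbar v}h_1\bigr).
\]
For cylindrical $F$ it follows that
\begin{equation}\label{DT}
D\cT F=\theta(v)\nabla F(\varsigma)+\Gamma_1\nabla F(\varsigma)+\Gamma_2F(\varsigma).
\end{equation}
Here $\Gamma_1$ takes values in the Hilbert--Schmidt operators and $\Gamma_2=D\theta(v)$. Both are bounded and continuous in $(\hbar,v,\varsigma)\in[0,1]\times B\times L^2$. So they are tame as functions with values in $L^2(dv)$. Since $\nabla F(\varsigma)$ is orthogonal to $U_\varsigma^{-1}\g$, we may take $|\Gamma_1|\le C\hbar$.

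The density in \eqref{law} has all moments. By (F2) and H\"older's inequality, \eqref{DT} therefore holds in $\DD^{1,3/2}$ for every $F$ in the form domain. For $F=F_n'$, both $\cT F$ and the right side of \eqref{DT} are square integrable. Hence $\cT F'_n$ is bounded in $\DD^{1,2}$.

We claim that $\lim_N\limsup_n\|\pi_ND\cT F'_n\|_{L^2(\mu)}=0$. The first term in \eqref{DT} is controlled by tightness, and the third by Lemma \ref{tame}. In case (b) the second term is $O(\hbar)$. In case (a) it is bounded by $C|\pi_N\Gamma_1|(|\nabla F_n|+V|F_n|)$, to which Lemma \ref{tame} and \eqref{sob} apply. This proves the claim.

By the Gaussian Poincar\'e inequality, $\cT F'_n$ differs from its conditional expectation given $w(e_1),\dots,w(e_N)$ by at most $\|\pi_ND\cT F_n'\|_{L^2(\mu)}$. These conditional expectations are bounded in the Gaussian Sobolev space on $\mathbb R^N$, which embeds compactly in $L^2$. Hence $\{\cT F_n'\}$ is relatively compact in $L^2(\mu)$.

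It remains to see that $\cT F'_n\to0$ weakly. This is clear in case (a). In case (b), let $u$ be a smooth bounded cylindrical function of $w$ with bounded derivatives. Since $w(\gamma)=w(\varsigma)+JU_\varsigma^{-1}v$, \eqref{law} gives $\int u\,\cT F'_n\,d\mu=(F'_n,u_n)$ with
\[
u_n=\hbar^d\rho(e)\int_B\theta(v)j(\hbar v)e^{-\ip{v,b_1}-|v|^2/2}\,u(w+JU^{-1}v)\,dv .
\]
These functionals converge in $\DD^\infty$, so the integrals tend to $0$.
\end{proof}

\section{Commutation with annihilation operators}

Consider the two operators
\[
\sa=\Pi\nabla:\Omega^p\to H\otimes L^2\Omega^p,\qquad\sa=\iota:\Omega^p\to H\otimes L^2\Omega^{p-1}.
\]
Their adjoints are $\Pi\nabla^*$ and $\Pi\iota^*$. By \eqref{sob}, $\|\sa\om\|\le C\|\om\|_{(1)}$ and $\|\sa^*\Psi\|\le C\|\Psi\|_{(1)}$ in both cases. On the target spaces we write $\Box$ for $1\otimes\Box_p$ and $1\otimes\Box_{p-1}$ respectively.

\begin{pro}\label{pull}
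Let $\sa$ be either operator. If $\om$ and $\Psi$ are in the domains of $\Box_p$ and $\Box$, and $\Psi=\pi_N\Psi$, then
\[
\bigl|(\Box_p\om,\sa^*\Psi)-(\sa\om,(\Box+1)\Psi)\bigr|\le\ep_N\|\om\|_{(2)}\|\Psi\|_{(2)} .
\]
\end{pro}

\begin{proof}
By Proposition \ref{domain} we may assume that $\om$ and $\Psi$ are smooth.

Let $\sa=\Pi\nabla$. Applying $A$ to $\ip{q_i,\nabla F}=0$ gives
\[
\ip{q_i,A\nabla F}=2\ip{\nabla q_i,\nabla\nabla F}-\ip{Aq_i,\nabla F}.
\]
Combine this with \eqref{comm}, for each component of $\om$. We obtain
\begin{equation}\label{err}
\bigl|\pi_N\bigl(\nabla A\om-(A+1)\nabla\om\bigr)\bigr|\le|\pi_NK||\nabla\om|+C\sum_i|\pi_Nq_i|\bigl(|\nabla\nabla\om|+V|\nabla\om|\bigr).
\end{equation}
Now use $\Box=\Pi A+\cR$, $\Pi\Psi=\Psi$ and $(1-\Pi)\nabla\om=(\nabla\Pi)\om$. The expression to be estimated equals
\[
\bigl(\nabla A\om-(A+1)\nabla\om,\Psi\bigr)+\bigl((\nabla\Pi)A\om,\Psi\bigr)+\bigl((\nabla\Pi)\om,A\Psi\bigr)+\bigl((\nabla\cR)\om,\Psi\bigr).
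\]
We may insert $\pi_N$ in each term. The operator norms of $\pi_N\nabla\Pi$ and $\pi_N\nabla\cR$ are at most
\[
C\sum_i\bigl(|\pi_N\nabla q_i|+|\pi_N\nabla S_i|+|\pi_N\nabla(b_1^iS_i)|\bigr).
\]
By this and \eqref{err}, each term is bounded by a sum of products of the following kind. One factor is $\|\,|\pi_N\Gamma|\om\|$ or $\|\,|\pi_N\Gamma|\Psi\|$ with $\Gamma$ tame. The other is the $L^2$ norm of at most two derivatives of the other function. Lemma \ref{tame} and \eqref{sob} give the claim.

Let $\sa=\iota$. This operator commutes with $A$, and
\[
\iota\Pi=(P\otimes\Pi)\iota,\qquad\iota\hat B=(B\otimes1+1\otimes\hat B)\iota .
\]
Hence the expression to be estimated equals
\[
-\bigl(((1-P)\otimes1)\iota A\om,\Psi\bigr)-\Bigl(\bigl(K\otimes1+2\textstyle\sum_iS_i\otimes\hat S_i\bigr)\iota\om,\Psi\Bigr).
\]
Lemma \ref{tame}, applied to $q_i$, $K$ and $S_i$, completes the proof.
\end{proof}

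\begin{cor}\label{tails}
Let $\om_n$ be unit $p$-forms, for parameters $\la_n$, with $\|(\Box_p-E)\om_n\|\to0$. Suppose that the distance from $E-1$ to $\sigma(\Box_p)\cup\sigma(\Box_{p-1})$ is bounded below along $\la_n$. Then $\nabla\om_n$ and $\iota\om_n$ are tight.
\end{cor}

\begin{proof}
Put $\Psi_n=(\Box+1-E)^{-1}\pi_N\sa\om_n$. The norms $\|\om_n\|_{(2)}$ and $\|\Psi_n\|_{(2)}$ are bounded uniformly in $n$ and $N$. By Proposition \ref{pull},
\[
\|\pi_N\sa\om_n\|^2=(\sa\om_n,(\Box+1-E)\Psi_n)\le C\|(\Box_p-E)\om_n\|+C\ep_N .
\]
So $\iota\om_n$ and $\Pi\nabla\om_n$ are tight. The remainder $(1-\Pi)\nabla\om_n=(\nabla\Pi)\om_n$ is tight by Lemma \ref{tame}.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{main1}}

Let $E\in\ess(\Box_p)$, and take unit vectors $\om_n\to0$ weakly with $(\Box_p-E)\om_n\to0$. Suppose that $E-1\notin\sigma(\Box_p)\cup\sigma(\Box_{p-1})$. Then Corollary \ref{tails} and Proposition \ref{compact} (a) give $\|\om_n\|\to0$, which is absurd. This proves one inclusion in \eqref{hvz}.

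For the other, let $\eta\in\Omega^p$ and $\om_j=w(e_j)\eta$. By \eqref{div} and Lemma \ref{weitz},
\begin{equation}\label{create}
\Box_p\bigl(w(k)\eta\bigr)=w(k)(\Box_p+1)\eta-\ip{\kappa,k}\eta-2\Pi\nabla_k\eta .
\end{equation}
Lemma \ref{weak} now shows that
\begin{equation}\label{weyl}
\om_j\to0\ \text{weakly},\qquad\|\om_j\|\to\|\eta\|,\qquad\|(\Box_p-E-1)\om_j\|\to\|(\Box-E)\eta\| .
\end{equation}
Next let $\eta\in\Omega^{p-1}$ and $\om_j=Pe_j\wedge\eta$. By Lemma \ref{weak}, the functions $(1-P)e_j$, $\nabla Pe_j$, $APe_j$ and $S_ie_j$ tend to $0$ in every $L^r(\nu)$. Hence $\Box_p\om_j-Pe_j\wedge(\Box_{p-1}+1)\eta\to0$, and \eqref{weyl} holds again.

In either case Weyl's criterion gives
\[
\operatorname{dist}\bigl(E+1,\ess(\Box_p)\bigr)\|\eta\|\le\|(\Box-E)\eta\| .
\]
Smooth forms are a core, so $E+1\in\ess(\Box_p)$ whenever $E\in\sigma(\Box_p)\cup\sigma(\Box_{p-1})$. This proves \eqref{hvz}.

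The operators are nonnegative, so iteration of \eqref{hvz} terminates and gives the formula for $\sigma(\Box_p)$. Discrete spectra are countable. A self-adjoint operator with countable spectrum has atomic spectral measures, and hence a basis of eigenvectors.\qed

\subsection{Proof of Theorem \ref{main2}}

Here $\la$ is fixed. We write $\equiv$ for equality modulo compact operators.

\medskip\noindent\emph{Step 1: the covariance of $w$.}
Let $k\in H$, and solve $\dot g=\hbar gk$ with $g_0=e$. Then $\gamma(w+Jk)=\gamma(w')g$, where $w'=\int\Ad(g)\,dw$ is again a Brownian motion. The Cameron--Martin theorem gives Frenkel's formula \cite{Fr}
\[
\int e^{w(k)}d\nu=e^{|k|^2/2}\rho(ag_1^{-1})/\rho(a).
\]
Since $\rho$ is a class function, its left and right gradients agree. The first order term in $k$, together with \eqref{div}, gives
\begin{equation}\label{mean}
\int\ip{\kappa,k}\,d\nu=\int w(k)\,d\nu=\hbar^{-1}\ip{\xi_\la,k}.
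\end{equation}
For $k\in H_0$ we have $\log g_1=\frac12\hbar^2\int_0^1[Jk,k]\,ds+O(|k|^3)$. So the second order term gives
\begin{equation}\label{cov}
\|w(k)\|^2=\ip{(1-T_{\xi_\la})k,k},\qquad k\in H_0 .
\end{equation}

\noindent\emph{Step 2: reduction to an operator on $H_0$.}
Define operators from $H_0$ to $L^2(\nu)$ by
\[
\Phi k=w(k),\qquad Rk=\ip{\kappa,k},\qquad Q_ik=\ip{q_i,k}.
\]
The operators $R$ and $Q_i$ are Hilbert--Schmidt, and $(A-1)\Phi=-R$. Let $\sE$ be the spectral projection of $A$ for $[1-\ep_0,1+\ep_0]$. Put $\cG=(A-1)^{-1}(1-\sE)$ and $\Phi_0=\sE\Phi$. Then $(A-1)\sE$ is compact and $(1-\sE)\Phi=-\cG R$. From \eqref{cov} and $\|\nabla w(k)\|^2=|k|^2-\sum_i\|Q_ik\|^2$ we obtain
\begin{equation}\label{eff}
\Phi_0^*\Phi_0\equiv1,\qquad B:=\Phi_0^*(A-1)\Phi_0=T_{\xi_\la}-\sum_iQ_i^*Q_i-R^*\cG R .
\end{equation}

We claim that the range of $\Phi_0$, which is closed, has finite codimension in the range of $\sE$. Otherwise there is an orthonormal sequence $F_n=\sE F_n$ orthogonal to it. Then $(A-1)F_n\to0$. Let $m_n=\int\nabla F_n\,d\nu\in H$. For $k\in H_0$,
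\[
\ip{m_n,k}=(F_n,\Phi k-Rk)=-(F_n,Rk).
\]
Thus $P_0m_n=-R^*F_n\to0$, and the bounded sequence $m_n$ is relatively compact in $H$. By Theorem \ref{main1} and (F3), $A$ has a bounded inverse on functions of mean zero. Proposition \ref{pull} with $\Psi=A^{-1}\pi_N(\nabla F_n-m_n)$ gives
\[
\limsup_n\|\pi_N(\nabla F_n-m_n)\|^2\le C\ep_N .
\]
So $\nabla F_n$ is tight, and Proposition \ref{compact} (a) gives $F_n\to0$. This contradiction proves the claim.

Let $n_\pm(\ep,B)$ be the number of eigenvalues of $\pm B$ greater than $\ep$, and let $0<\eta<1$. By \eqref{eff}, $\|\Phi_0k\|^2$ lies between $(1-\eta)|k|^2$ and $(1+\eta)|k|^2$ on a subspace of finite codimension. The image of that subspace has finite codimension in the range of $\sE$. The min-max principle gives
\begin{equation}\label{minmax}
n_\pm((1+\eta)\ep,B)-C_\eta\le\mathcal N_\pm(\ep)\le n_\pm((1-\eta)\ep,B)+C_\eta .
\end{equation}

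\noindent\emph{Step 3: the case $\xi_\la\ne0$.}
By \eqref{eigT}, $\ep\,n_\pm(\ep,T_{\xi_\la})\to\tr|\ad\xi_\la|/(2\pi)$. The difference $B-T_{\xi_\la}$ is of trace class, so its counting functions are $o(1/\ep)$. Weyl's inequalities for eigenvalues of sums and \eqref{minmax} prove (1).

\medskip\noindent\emph{Step 4: the case $\xi_\la=0$.}
Let $s\mapsto u_s$ be a bounded map into the $\operatorname{End}(\g)$-valued form domain of $A$. Define $\cC_u:H\to L^2(\nu)$ by $\cC_uh=\nabla^*(u_\cdot h_\cdot)$. By \eqref{sob}, its norm is at most $C\sup_s\|u_s\|_{(1)}$.

Let $k\in H_0$ and $h=Jk$. The martingale part of $dq_i(s)$ is $\hbar[q_i(s),dw_s]$, and the drift is bounded. Integration by parts in $s$ shows that $\ip{q_i,k}$ equals $\hbar\,\delta[q_i,h]$ plus a term $\ip{X,h}$, where $X$ is $H$-valued and has all moments. By \eqref{div}, replacing $\delta$ by $\nabla^*$ adds only terms of this form. So does moving the factor $b_1^i$ inside $\nabla^*$. Such terms are Hilbert--Schmidt in $h$. Hence $Q_i=\tilde Q_iJ$ and $R=\tilde RJ$, where
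\begin{equation}\label{factor}
\tilde Q_i\equiv\hbar\,\cC_{\ad q_i},\qquad\tilde R\equiv\cC_v,\qquad v_s=\ad\bigl(\Ad(\gamma_s^{-1})\beta\bigr).
\end{equation}
The map $s\mapsto v_s$ is continuous into $\DD^\infty$, and $v_s$ has mean zero by \eqref{mean}.

Suppose first that $u,u'$ are step functions with values in $\cS(\operatorname{End}\g)$. For $F\in\cS(\mathbb R)$, the operators $k\mapsto\nabla^*(Fk)$ and $k\mapsto Fw(k)$ differ by a Hilbert--Schmidt operator, and so do their compositions with $A$. Therefore Lemma \ref{weak} and \eqref{create} give
\[
\cC_u^*\cC_{u'}\equiv\text{multiplication by }\int u_s^*u_s'\,d\nu,\qquad(A-1)\cC_u\equiv\cC_{Au}.
\]
By uniform approximation, the first relation extends to maps that are continuous into the form domain. The second implies
\[
\cG\cC_{Au}\equiv(1-\sE)\cC_u,\qquad\sE\cC_{Au}\equiv0 .
\]
Since $\cG\nabla^*$ and $\sE\nabla^*$ are bounded on $L^2$, these two relations extend to maps that are continuous into the domain of $A$. Taking $u=A^{-1}v$, we get $\cC_v^*\cG\cC_v\equiv\cC_v^*(1-\sE)\cC_u\equiv\cC_v^*\cC_u$. Also $\sum_i|[q_i(s),x]|^2=|\ad x|^2$. So \eqref{eff} and \eqref{factor} yield
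\[
\ip{Bk,k}=-\ip{(\mathsf M+\mathcal K)Jk,Jk},\qquad k\in H_0,
\]
where $\mathsf M$ acts by multiplication and $\mathcal K$ is compact.

The matrix $\mathsf M(s)$ is continuous in $s$, and positive definite because $\g$ has no center. For each $\eta>0$, the form of $\mathsf M+\mathcal K$ lies between those of $(1\pm\eta)\mathsf M$ on a subspace of finite codimension. In particular $B$ is negative definite on such a subspace. By Step 2, $A$ then has finitely many eigenvalues in $[1,1+\ep_0]$.

Finally, $J$ maps $H_0$ onto $H^1_0$. The number of negative Dirichlet eigenvalues of $-\ep\,d^2/ds^2-\mathsf M(s)$ is asymptotic to $\pi^{-1}\ep^{-1/2}\int_0^1\tr\sqrt{\mathsf M(s)}\,ds$, by the classical Weyl law. Together with \eqref{minmax}, this proves (2).\qed

\subsection{Proof of Theorem \ref{main3}}

By assumption, $\exp$ is a local diffeomorphism at each $\xi\in\Xi$. So $\Xi$ is discrete and no $\zeta_j(\xi)$ vanishes. Put $\Sigma_p=\sigma(\Box_p^\infty)$ and $\Sigma_{-1}=\emptyset$.

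By \eqref{eigT}, the numbers \eqref{model} belonging to $\xi$ are at least $c|\xi|\log|\xi|-C(p+1)(1+|\xi|)$, with $c>0$. So only finitely many $\xi$ contribute to a bounded interval. For each $\xi$ we have $\zeta_j(\xi)\to1$. An infinite family of eigenvalues in a bounded interval must involve arbitrarily large indices $j$, either with $n_j>0$ or in $I$. Adding or removing such an index shows that
\begin{equation}\label{hvzmodel}
\ess(\Box_p^\infty)=1+(\Sigma_p\cup\Sigma_{p-1}).
\end{equation}
As in Theorem \ref{main1}, it follows that $\Sigma_p$ is countable.

\medskip\noindent\emph{Step 1: moving a geodesic to the constant loop.}
Fix $\xi\in\Xi$. The affine isometry
\[
w\mapsto\int_0^\cdot\Ad(e^{-s\xi})\,dw_s+\hbar^{-1}J\xi
\]
replaces $\gamma_t$ by $\gamma_te^{t\xi}$. By the Cameron--Martin theorem, it pulls $\nu_{\la,a}$ back to a constant multiple of $e^{-\phi}\nu_{\la,e}$, where $\phi=\hbar^{-1}w(\xi)$. Its linear part intertwines the corresponding $q_i$, $P$ and $S_i$. The function $b_1^i$ is replaced by $b_1^i+\hbar^{-1}\ip{q_i,\xi}$.

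Pull back forms and multiply by the square root of the density. This defines a unitary map $\cU_\xi$ onto the $L^2$ forms for the end point $e$, which preserves smoothness. By Lemma \ref{weitz},
\begin{equation}\label{deform}
\cU_\xi\Box_p\cU_\xi^{-1}=\Pi A+\cR+\tfrac14|\nabla\phi|^2+\tfrac12A\phi-\sum_i\ip{q_i,\xi}\hbar^{-1}\hat S_i ,
\end{equation}
where the right side refers to the end point $e$. Since $PU^{-1}\xi=0$, we have $\nabla\phi=Py$ with $y=\hbar^{-1}(\xi-U^{-1}\xi)$. As $\hbar\to0$, the following limits hold in $\DD^\infty$:
\[
q_i\to\tau_i,\qquad\beta\to0,\qquad\hbar^{-1}S_i\to-T_{\tau_i},\qquad\nabla\phi\to P_0[w_\cdot,\xi].
\]
Consequently $A\phi=\delta\nabla\phi$ converges too.

Let $f_j$ be an orthonormal basis of $H_0$ with $T_\xi f_j=t_jf_j$, where $t_j=\zeta_j(\xi)-1$. Under $\mu_0$, the $x_j=w(f_j)$ are independent standard Gaussian variables. Let $\mathcal P_\xi$ be the span of the products of a polynomial in finitely many $x_j$ with $f_{j_1}\wedge\dots\wedge f_{j_p}$. For $u\in\mathcal P_\xi$, the operator \eqref{deform} applied to $\Pi u$ converges in $\DD^\infty$. The limit equals $\Box^\xi u$ $\mu_0$-a.e., where
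\[
\Box^\xi=\sum_j\Bigl(-\partial_j^2+x_j\partial_j+\tfrac14t_j^2x_j^2+\tfrac12t_j(x_j^2-1)\Bigr)+p+\hat T_\xi
\]
acts in $L^2(\mu_0;\Lambda^pH_0)$.

Since $\sum t_j^2<\infty$, this operator maps the chaoses of order at most $n$ into those of order at most $n+2$, with norm $O(n)$. Finite sums of chaoses are therefore analytic vectors, and $\Box^\xi$ is essentially self-adjoint on $\mathcal P_\xi$. The $j$-th summand is unitarily equivalent to $-\partial^2+\zeta_j^2x^2/4-\zeta_j/2$ on $L^2(\mathbb R)$. Its eigenvalues are $n|\zeta_j|+\max\{-\zeta_j,0\}$ for $n\ge0$. The product of the normalized ground states converges in $L^2(\mu_0)$, again because $\sum t_j^2<\infty$. So products of eigenfunctions form an eigenbasis (cf.\ \cite[Section 2.4]{A25}), and we may identify $\Box_p^\infty$ with $\bigoplus_\xi\Box^\xi$.

\medskip\noindent\emph{Step 2: the lower bound.}
For $u\in\mathcal P_\xi$ put $u^\la=\cU_\xi^{-1}\Pi u$. By (F4),
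\[
\|u^\la\|\to\|u\|_{L^2(\mu_0)},\qquad\|(\Box_p-E)u^\la\|\to\|(\Box^\xi-E)u\|_{L^2(\mu_0)} .
\]
Under $|u^\la|^2\nu$ the variable $\beta$ concentrates at $\xi$. So forms belonging to different $\xi$ are asymptotically orthogonal. Approximating eigenvectors of $\Box^\xi$ by elements of $\mathcal P_\xi$, we get, for every open interval $\mathcal I$,
\begin{equation}\label{lower}
\liminf_{\la\to\infty}\operatorname{rank}1_{\mathcal I}(\Box_p)\ge\operatorname{rank}1_{\mathcal I}(\Box_p^\infty).
\end{equation}

\noindent\emph{Step 3: no mass is lost.}
Let $\om_n$ be unit forms for parameters $\la_n\to\infty$. By (F4) and a diagonal argument, there are a subsequence and vectors $\om^\xi\in L^2(\mu_0;\Lambda^pH_0)$, $\xi\in\Xi$, such that
\begin{equation}\label{wl}
(\cU_\xi\om_n,u_n)\to(\om^\xi,u)_{L^2(\mu_0)}\qquad\text{whenever }u_n\to u\text{ in }\DD^\infty(\Lambda^p).
\end{equation}
We claim that if $\|\om_n\|_{(2)}$ is bounded and $\nabla\om_n$, $\iota\om_n$ are tight, then some $\om^\xi$ is nonzero. We may assume that the $\om_n$ are smooth. Suppose that all $\om^\xi$ vanish.

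Duhamel's formula gives
\[
\gamma_t-e^{t\beta}=\hbar\Bigl(r_t+\int_0^t\beta e^{(t-s)\beta}r_s\,ds\Bigr).
\]
On $\{|\beta|\le L\}$ we also have $\operatorname{dist}(\beta,\Xi)\le C_L|a-e^\beta|$, by the assumption on $a$. Hence, on this set,
\begin{equation}\label{near}
\operatorname{dist}(\beta,\Xi)+|\gamma-e^{\cdot\beta}|_{1/4}\le C_L\hbar|r|_* .
\end{equation}
Let $Y_\xi=\hbar^{-1}(\beta-\xi,\gamma-e^{\cdot\xi})$, with values in $\g\oplus L^2$. By \eqref{H}, \eqref{near} and Lemma \ref{geod}, finitely many sets $\{|Y_\xi|\le M\}$ carry all but an arbitrarily small part of the mass of $|\om_n|^2\nu$, uniformly in $n$. So we reach a contradiction once we show that
\[
\eta_n=\cU_\xi\bigl(\chi(|Y_\xi|/M)\,\om_n\bigr)\to0\qquad\text{for all $\xi$ and $M$}.
\]

We check condition (b) of Proposition \ref{compact}. The pullback of $Y_\xi$ converges in $\DD^\infty$, so \eqref{wl} gives the weak convergence required there. On the support of the pulled back cutoff, the quantities for the end point $e$ satisfy
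\[
|b_1|+|y|\le C,\qquad|P-P_0|\le C\hbar,\qquad|y|_{1/4}\le C(1+|r|_*),
\]
where $r$ is pulled back from the end point $a$. The last bound uses \eqref{near}.

Clearly $\iota\eta_n$ is tight. The gradient $\nabla\eta_n$ has three terms. The one containing $\nabla\om_n$ is tight by assumption. The one containing the gradient of the cutoff is tight by Lemma \ref{tame}, because $\nabla Y_\xi=(\nabla b_1,\hbar^{-1}\nabla\gamma)$ is tame. The third is $-\frac12Py\otimes\eta_n$. It is tight by the three bounds above, Lemma \ref{geod}, and the compactness of the unit ball of $|\cdot|_{1/4}$ in $H$. Proposition \ref{compact} gives $\eta_n\to0$, which proves the claim.

\medskip\noindent\emph{Step 4: the upper bound.}
Let $\Sigma'_p$ be the set of limit points of $\sigma(\Box_p)$ as $\la\to\infty$. Suppose that
\begin{equation}\label{good}
E-1\notin\Sigma_p'\cup\Sigma'_{p-1},\qquad\la_n\to\infty,\qquad\|\om_n\|=1,\qquad\|(\Box_p-E)\om_n\|\to0 .
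\end{equation}
By Corollary \ref{tails} and Step 3, the limits $\om^\xi$ along a subsequence are not all zero. By Step 1 and \eqref{wl}, $\om^\xi$ is orthogonal to $(\Box^\xi-E)\mathcal P_\xi$. Hence $\Box^\xi\om^\xi=E\om^\xi$, and $E\in\Sigma_p$.

We deduce $\Sigma_p'\subset\Sigma_p$ for all $p$, by induction on the integer part of $E\in\Sigma'_p$. If $E-1\in\Sigma'_p\cup\Sigma'_{p-1}$, the induction hypothesis and \eqref{hvzmodel} give $E\in\Sigma_p$. Otherwise \eqref{good} holds for suitable $\om_n$, and again $E\in\Sigma_p$. With \eqref{lower} we conclude that $\Sigma'_p=\Sigma_p$.

Now let $\mathcal I$ be as in the theorem. Suppose first that it meets $1+(\Sigma_p\cup\Sigma_{p-1})$. By \eqref{lower} and Theorem \ref{main1}, it meets $\ess(\Box_p)$ for all large $\la$. Both ranks are then infinite.

Otherwise, by \eqref{hvzmodel}, $\mathcal I\cap\Sigma_p$ consists of finitely many eigenvalues of finite multiplicity. For large $\la$, the spectrum of $\Box_p$ in $\mathcal I$ is arbitrarily close to them. Let $E$ be one of them, with multiplicity $k$. Choose $u_1,\dots,u_k\in\bigcup_\xi\mathcal P_\xi$ such that no nonzero element of $\ker(\Box_p^\infty-E)$ is orthogonal to all of them.

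Suppose that the spectral subspace of $\Box_p$ for a small interval around $E$ has dimension greater than $k$ along some sequence $\la_n\to\infty$. Choose in it a unit vector $\om_n$ orthogonal to $u_1^{\la_n},\dots,u_k^{\la_n}$. Then \eqref{good} holds. So $(\om^\xi)_\xi$ is a nonzero element of $\ker(\Box_p^\infty-E)$ orthogonal to $u_1,\dots,u_k$, which is impossible. Together with \eqref{lower}, this completes the proof.\qed

\begin{rem}\label{irr}
The change of variables in Step 1 is available for any $a$ and any $\xi$ with $e^\xi=a$, and $|\nabla\phi|$ is bounded for fixed $\la$. Let $F\in\ker A$, which we may truncate to a bounded function. Its pullback, multiplied by $\chi(\phi/M)$, lies in the form domain for $\nu_{\la,e}$ and has energy $O(M^{-2})$. Letting $M\to\infty$ shows that the pullback has zero energy. Thus (F3) holds for every $a$.
\end{rem}

\end{document}
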